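# THE SHARP GROWTH OF THE κ-INVARIANT

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Bär and Dahl proved that on a spin manifold of dimension $4m$ the number $\kappa(M)$ of small eigenvalues of the Conformal Laplacian is at least $|\hat A(M)|/2^{2m-1}$. We show that for simply connected $M$ with $m\ge2$ this bound is attained whenever it is an integer, and that its error never exceeds $\log^*m+O(1)$. For every larger coefficient of the scalar curvature this error term is optimal. We also show that every connected closed manifold of dimension at least four has a metric whose Conformal Laplacian has at most one non-positive eigenvalue.

## 1. INTRODUCTION

Manifolds are closed, oriented and of dimension $n\geq 3$ unless stated otherwise. For a metric $g$ and a constant $c>0$ put
$$L_g=\Delta_g+c\cdot\mathrm{Scal}_g .$$
We write $Q_g$ for the quadratic form of $L_g$ and $\mu_0\le\mu_1\le\dots$ for its eigenvalues. The Conformal Laplacian is the case $c=c_n=\frac{n-2}{4(n-1)}$.

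**Definition 1.1.** Let $\kappa_c(M)\in\mathbb N_0\cup\{\infty\}$ be the infimum of those $k$ such that for every $\varepsilon>0$ some metric has $\mu_0\ge-\varepsilon$ and $\mu_k\ge1$. Put $\kappa=\kappa_{c_n}$.

After rescaling to $\mu_k=1$, minimality of $k$ forces $\mu_0,\dots,\mu_{k-1}\to0$. So $\kappa$ is the invariant of Bär and Dahl [3]. The number $\kappa_c$ is subadditive under disjoint union and non-decreasing in $c$. It vanishes for $c<c_n$ [3, Prop. 5.3].

For a simply connected spin manifold of dimension $4m\ge8$, Theorems 2.4 and 4.4 of [3] give
$$\frac{|\hat A(M)|}{2^{2m-1}}\le\kappa(M)\le\frac{|\hat A(M)|}{2^{m}}+\frac m2. \tag{1}$$
The leading terms differ by the factor $2^{m-1}$, and we know of no later improvement of either side. Our main result removes this factor. Logarithms are to base 2, and $\log^*m$ is the number of times $\log$ must be applied to $m$ to reach a value at most 1.

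**Theorem 4.6.** *There is an absolute constant $C$ such that every simply connected spin manifold of dimension $n=4m\ge8$ satisfies*
$$\frac{|\hat A(M)|}{2^{2m-1}}\le\kappa_c(M)\le\frac{|\hat A(M)|}{2^{2m-1}}+\log^*m+C$$
*for all $c\ge c_n$. Equality holds on the left if and only if $2^{2m-1}$ divides $\hat A(M)$.*

The upper bound in (1) comes from manifolds with special holonomy. We use flat orbifolds instead. They can have many more parallel spinors of one chirality, and we resolve them without changing the index or creating small eigenvalues.

The error term is not an artefact of the construction, at least when $c>c_n$. Call an integer *admissible* if it is the $\hat A$-genus of a spin $4m$-manifold. This means any integer for even $m$ and any even integer for odd $m$.

**Theorem 2.4.** *For every $\eta>0$ there is $C_\eta$ with the following property. For each $m\ge2$, outside a proportion at most $\eta$ of the admissible residues of $|\hat A(M)|$ modulo $2^{2m-1}$, every connected spin $4m$-manifold satisfies*
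$$\kappa_c(M)\ge\frac{|\hat A(M)|}{2^{2m-1}}+\log^*m-C_\eta\qquad\text{for all }c>c_n .$$

For $c>c_n$ the largest error in dimension $4m$, among simply connected spin manifolds, is therefore $\log^*m+O(1)$. We have not been able to prove Theorem 2.4 at $c=c_n$, so for $\kappa$ itself a bounded error remains possible. In dimension eight only one residue class is affected by this.

**Theorem 5.1.** *Let $M$ be a simply connected spin 8-manifold and put $k=\lceil|\hat A(M)|/8\rceil$. If $|\hat A(M)|\not\equiv7\bmod 8$, then $\kappa_c(M)=k$ for all $c\ge c_8$. Otherwise $\kappa_c(M)=k+1$ for $c>c_8$, and $\kappa(M)\in\{k,k+1\}$.*

Let $\kappa'(M)\le\kappa(M)$ be the least number of non-positive eigenvalues of a Conformal Laplacian on $M$. Bär and Dahl left open whether $\kappa'$ has lower bounds like the one in (1) [3, §5.3]. Henry and Petean [10] suspected that $\kappa'\le1$ for simply connected manifolds of dimension at least five. We prove this without any condition on the fundamental group.

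**Theorem 5.2.** *If $M$ is connected and $n\ge4$, then $\kappa'(M)=0$ if $M$ admits positive scalar curvature, and $\kappa'(M)=1$ otherwise.*

Section 2 proves Theorem 2.4 by attaching a subgroup of $\mathrm{Spin}(n)$ to each small eigenvalue. Section 3 contains the resolution theorem for spin orbifolds. In Section 4 we construct flat orbifolds with prescribed indices and deduce Theorem 4.6. The remaining results are proved in Section 5. When $n=4m$ we abbreviate $N=2^{2m-1}$.

## 2. LOWER BOUND FOR $\kappa_c$

Let $\Sigma=\Sigma^+\oplus\Sigma^-$ be the complex spinor module in dimension $n=4m$, so that $\dim\Sigma^\pm=N$. For a closed subgroup $G\subset\mathrm{Spin}(n)$ put
$$\operatorname{ind}G=\dim(\Sigma^+)^G-\dim(\Sigma^-)^G=\int_G\operatorname{str}(g)\,dg .$$
The next proof begins with a weighted Lichnerowicz formula in the spirit of Hijazi [11] and Perelman [13, Remark 1.3].

**Theorem 2.1.** *Let $M$ be a connected spin $4m$-manifold, let $c>c_n$, and suppose $k=\kappa_c(M)<\infty$. Then there are closed subgroups $G_i\subset\mathrm{Spin}(n)$ with*
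$$\hat A(M)=\operatorname{ind}G_1+\dots+\operatorname{ind}G_k .$$

*Proof.* The trivial group has index zero, so we may decrease $c$ and assume $c<1/4$. Then
$$\sigma=\frac1{4c}-1\qquad\text{and}\qquad\theta=\sigma\big(1-(n-2)\sigma\big)$$
are positive. If $k=0$, then $M$ admits positive scalar curvature and $\hat A(M)=0$. Otherwise choose a sequence of metrics with $\mu_0\to0$ and $\mu_k=1$. We suppress its index and take all limits along a fixed non-principal ultrafilter.

Let $f>0$ be an eigenfunction for $\mu_0$ and put $\xi=\operatorname{grad}\ln f$. Norms and real inner products refer to the measure $f^2dV$. The operator $D_f=f^{-1}Df=D+\xi\cdot$ is self-adjoint. Insert $c\,\mathrm{Scal}\,f=\mu_0f-\Delta f$ into the Lichnerowicz formula for $f\varphi$ and integrate by parts. This gives
$$\|D_f\varphi\|^2=\|\nabla\varphi\|^2-2\sigma(\nabla_\xi\varphi,\varphi)-\sigma\|\xi\cdot\varphi\|^2+\tfrac{\mu_0}{4c}\|\varphi\|^2 .$$
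The connection $\tilde\nabla_Y=\nabla_Y-\sigma(Y\cdot\xi+\langle Y,\xi\rangle)$ comes from a connection on the principal $\mathrm{Spin}(n)$-bundle, and
$$\|\tilde\nabla\varphi\|^2=\|\nabla\varphi\|^2-2\sigma(\nabla_\xi\varphi,\varphi)+2\sigma(D_f\varphi,\xi\cdot\varphi)+\big((n-1)\sigma^2-2\sigma\big)\|\xi\cdot\varphi\|^2 .$$
Hence $A=D_f+\sigma\xi\cdot$ satisfies
$$\|A\varphi\|^2=q(\varphi)+\tfrac{\mu_0}{4c}\|\varphi\|^2,\qquad q(\varphi):=\|\tilde\nabla\varphi\|^2+\theta\,\big\||\xi|\varphi\big\|^2. \tag{2}$$

The form $q$ makes sense on the bundle associated with any orthogonal or unitary representation $V$ of $\mathrm{Spin}(n)$. Let $\mathcal E(V)$ consist of the $L^2$-bounded sequences of $H^1$-sections with $\lim q=0$, modulo those whose norm tends to zero. By the min-max principle, $\dim\mathcal E(V)$ is the number of eigenvalues of $q$ with limit zero. For functions,
$$q(u)\ge\|du\|^2=Q_g(fu)-\mu_0\|u\|^2,$$
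so $\dim\mathcal E(\mathbb R)\le k$.

Take finitely many elements of $\mathcal E(\Sigma^+)$ and $\mathcal E(\Sigma^-)$. Combine them into one $\varphi\in\mathcal E(V)$, where $V$ is a sum of half-spin modules. Push $|\varphi|^2f^2dV$ forward by $\varphi/|\varphi|$ to the orbit space of the unit sphere of $V$, and let $\rho$ be the limit measure. If $F:V\to V'$ is equivariant, Lipschitz and positively homogeneous of degree one, then
$$F(\varphi)\in\mathcal E(V'),\qquad\lim\|F(\varphi)\|^2=\int|F|^2d\rho. \tag{3}$$
Applying this to real functions $F$ with disjoint supports on the sphere shows that the support of $\rho$ consists of at most $k$ orbits. Choose representatives $v_i$ of these orbits, with stabilizers $G_i$.

Given $w_i\in(\Sigma^\pm)^{G_i}$, the map $gv_i\mapsto gw_i$ extends to such an $F$: extend it smoothly to the sphere, average, and extend homogeneously. By (3), the assignment $(w_i)\mapsto F(\varphi)$ is a well-defined linear injection
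$$\bigoplus_i(\Sigma^\pm)^{G_i}\longrightarrow\mathcal E(\Sigma^\pm).$$
Its image contains the elements we started with, as one sees by taking coordinate projections for $F$. Thus $e^\pm=\dim\mathcal E(\Sigma^\pm)\le kN$. Starting with bases, we obtain $e^\pm=\sum_i\dim(\Sigma^\pm)^{G_i}$.

It remains to show that $\hat A(M)=e^+-e^-$. By (2), $A^*A$ has exactly $e^+$ eigenvalues with limit zero on positive spinors. Therefore $AA^*$ has exactly $e^+-\hat A(M)$ such eigenvalues on negative spinors. Since $A^*=A-2\sigma\xi\cdot$ and $\theta>0$, we have
$$\|A^*\varphi\|^2\le Cq(\varphi)+o(1)\|\varphi\|^2 .$$
Hence $e^+-\hat A(M)\ge e^-$. Exchanging the chiralities gives $e^-+\hat A(M)\ge e^+$. □

Let $\mathcal H_m\subset[-1,1]$ be the set of all numbers $(\operatorname{ind}G)/N$. The next two lemmas show that this set is sparse.

**Lemma 2.2.** *If $m\ge2$, then $\mathcal H_m\cap(3/4,1)=\emptyset$.*

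*Proof.* The kernel of the representation $\Sigma^+$ is $\{1,\omega\}$, where $\omega$ is the chirality element. Its subgroups have index $0$ or $N$. So suppose that some $g\in G$ acts non-trivially on $\Sigma^+$. Its eigenvalues there have the form $\exp(i\sum s_j\vartheta_j)$, where $s\in\{\pm1\}^{2m}$ and $\prod s_j=1$.

If they all agree, then $g$ fixes no non-zero vector of $\Sigma^+$. Otherwise there are two positions, and a choice of signs in them, such that reversing both signs changes the eigenvalue. This produces $N/4$ disjoint pairs of distinct eigenvalues. Thus $\dim(\Sigma^+)^G\le3N/4$. □

**Lemma 2.3.** *There is an absolute constant $C_1\ge1$ such that for $t\ge1$ and $T\ge2$ the set $\{x\in\mathcal H_m:|x|\ge2^{-t}\}$ is covered by at most $T^{2^{C_1t}}$ intervals of length $2^{-T}$.*

*Proof.* Put $\delta=2^{-t}$ and suppose $|\operatorname{ind}G|\ge\delta N$. Write $\|g-1\|$ for the Hilbert–Schmidt norm on $\mathbb R^n$. If $g$ has rotation angles $\vartheta_j$, then
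$$\frac{|\operatorname{tr}_\Sigma g|}{2N}=\prod_j|\cos(\vartheta_j/2)|\le e^{-\|g-1\|^2/16}.$$
The mean of the left side over $G$ is at least $\delta/2$. So the set
$$B=\{g\in G:\|g-1\|^2\le16\ln(4/\delta)\}$$
has measure at least $\delta/4$. It is symmetric and conjugation invariant, and it generates a normal subgroup $H$ of index $h\le4/\delta$.

Translates of $B$ by elements of word lengths $0,3,6,\dots$ are disjoint. Hence all word lengths are below $12/\delta$, and $H$ is compact. If $U\subset\mathbb R^n$ is the orthogonal complement of the $H$-fixed vectors, then
$$2\dim U=\int_H\|g-1\|^2dg\le(12/\delta)^2\cdot16\ln(4/\delta).$$
Thus both $h$ and $\dim U$ are at most $2^{O(t)}$.

The space $U$ is $G$-invariant. Write $g\in G$ as $g'g''$ with $g'\in\mathrm{Pin}(U)$ and $g''\in\mathrm{Pin}(U^\perp)$. Let $\Pi\in\mathrm{Cl}(U)$ be the mean of $H$, and let $\operatorname{top}$ denote the coefficient of the volume element in a Clifford algebra. Then
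$$\frac{\operatorname{ind}G}N=\pm\frac2h\sum_{Hg\in H\backslash G}\operatorname{top}(\Pi g')\operatorname{top}(g''). \tag{4}$$
Both factors have modulus at most 1. We count their possible values.

Let $\omega_U$ be the volume element of $U$ and put $y=g'\omega_U^{-1}$. Then $y$ commutes with the idempotent $\Pi$. Also $y^{8h}\in H$, because $g'^h\in\pm H$. The number $2^{\dim U}\operatorname{top}(\Pi g')$ is the trace of left multiplication by $\Pi y$ on $\mathrm{Cl}(U)$. It is therefore a sum of at most $2^{\dim U}$ roots of unity of order dividing $8h$. There are at most $(2^{\dim U}+1)^{8h}$ such sums.

The action of $g$ on $U^\perp$ has order dividing $h$. So $\operatorname{top}(g'')$ is zero or of the form
$$\pm\prod_{0<j<h/2}\sin(\pi j/h)^{n_j},\qquad n_j\in\mathbb N_0 .$$
Each sine is at most $2^{-1/h^2}$. Hence at most $2(h^2(T+2)+1)^h$ of these values have modulus at least $2^{-T-2}$. Replacing all others by zero changes (4) by at most $2^{-T-1}$. Multiplying the two counts over the $h$ cosets, and summing over $h$ and $\dim U$, gives the lemma. □

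**Theorem 2.4.** *For every $\eta>0$ there is $C_\eta$ such that for each $m\ge2$, outside a proportion at most $\eta$ of the admissible residues of $|\hat A(M)|$ modulo $N$, every connected spin $4m$-manifold satisfies $\kappa_c(M)\ge|\hat A(M)|/N+\log^*m-C_\eta$ for all $c>c_n$.*

*Proof.* Choose $t_0$ large in terms of $\eta$, and put $t_{j+1}=2^{2C_1t_j}$ and $K_j=4j+6$. Let $J$ be the last index with $t_J\le m$, or $J=0$ if there is none. Since $4C_1t_{j+1}\le2^{4C_1t_j}$, we have $J\ge\log^*m-O_\eta(1)$.

For $0\le j<J$ consider the sums of at most $K_j$ elements of $\mathcal H_m$ of modulus at least $2^{-t_j}$. Let $\mathcal B_j\subset\mathbb R/\mathbb Z$ be the set of points within $K_j2^{-t_{j+1}}$ of such a sum. By Lemma 2.3 it is covered by at most
$$\big(1+t_{j+1}^{\,2^{C_1t_j}}\big)^{K_j}\le2^{t_{j+1}/2}$$
intervals of length $3K_j2^{-t_{j+1}}$. The admissible residues, divided by $N$, are equally spaced at distance at most $2^{-m}\le2^{-t_{j+1}}$. The proportion of them in $\bigcup_j\mathcal B_j$ is thus at most $\sum_j(3K_j+1)2^{-t_{j+1}/2}\le\eta$.

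Orient $M$ so that $x=\hat A(M)/N\ge0$. Suppose that $x$ lies in no $\mathcal B_j$ and that $k=\kappa_c(M)$ is finite. Theorem 2.1 gives $x=x_1+\dots+x_k$ with $x_i\in\mathcal H_m$. We claim that
$$k-x=\sum_i(1-x_i)\ge J-1 .$$
Call $j<J$ occupied if some $|x_i|$ lies in $[2^{-t_{j+1}},2^{-t_j})$. The claim is clear if every $j$ is occupied.

Otherwise let $j$ be the largest unoccupied index, and select one term for each larger index. The selected terms contribute at least $J-j-2$ to $k-x$, and their sum has modulus at most $2\cdot2^{-t_{j+1}}$. If the claim fails, then by Lemma 2.2 fewer than $4(j+1)$ of the remaining terms differ from 1. Each of them has modulus at least $2^{-t_j}$ or less than $2^{-t_{j+1}}$. Hence $x\in\mathcal B_j$, a contradiction. □

## 3. BLOW-UPS AND THE CONFORMAL LAPLACIAN

Let $X$ be a closed effective oriented orbifold of dimension $4m$, with isotropy groups $\Gamma_x$. Its oriented frame bundle is a manifold. A spin structure is a double cover of this manifold which is non-trivial on the regular fibers. We write $\operatorname{ind}X$ for the index of the Dirac operator. Definition 1.1 applies to $X$ as it stands.

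**Definition 3.1.** We call $X$ *toroidal* if its singular set has codimension at least four and has a neighborhood carrying Hermitian line orbibundles $E_1,\dots,E_l$ with sections $z_1,\dots,z_l$, such that at each point $x$ of this neighborhood:

- (T1) the differentials of those $z_i$ which vanish at $x$ are jointly surjective;
- (T2) $T_xX$ and $\bigoplus_iE_{i,x}$ agree as real representations of $\Gamma_x$, up to trivial summands.

**Theorem 3.2.** *For every toroidal spin orbifold $X$ there is a spin manifold $M$ of the same dimension with $\hat A(M)=\operatorname{ind}X$ and $\kappa_c(M)\le\kappa_c(X)$ for all $c>0$.*

The proof follows the pattern of toric resolution [6, §2.6]. Abouzaid and Bai [1] use blow-ups to resolve smooth orbifolds in complex bordism. Here we allow negative weights in order to keep the spin structure, and we must control the spectrum.

We first describe one blow-up. By (T2), the action on the $E_i$ embeds each $\Gamma_x$ in $U(1)^l$. Let $0\ne a\in(-1,1)^l$, and put $\gamma=\exp(2\pi ia)$ and $I=\{j:a_j\ne0\}$. Let $S$ be a component of $\{x:\gamma\in\Gamma_x\}$. In a chart, $S$ is the fixed set of $\gamma$. By (T1) and (T2) it coincides locally with $\{z_i=0,\ i\in I\}$. It is thus a closed suborbifold of codimension $k=2|I|\ge4$, with normal bundle $V=\bigoplus_{i\in I}E_i|_S$.

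Choose a retraction $\pi$ of a tube onto $S$ and isomorphisms $E_j\cong\pi^*E_j$. The map $(\pi,(z_i)_{i\in I})$ identifies a thin tube with a disc bundle in $V$. For $j\notin I$ replace $z_j$ by
$$\chi\,\pi^*(z_j|_S)+(1-\chi)z_j,$$
where $\chi$ is a radial cut-off function supported in a very thin tube. In local coordinates this changes $z_j$ and its derivatives in the $S$-directions arbitrarily little. The $z_i$ with $i\in I$ are the fiber coordinates, so (T1) persists. We may therefore assume that $z_j=\pi^*z_j$ for $j\notin I$ on a disc bundle $D(V)$, whose radius we normalize to 1.

The flow $(z_j)\mapsto(e^{2\pi ia_jt}z_j)$ defines an action of $S^1=\mathbb R/\mathbb Z$ on the orbifold $D(V)$, because at time 1 it is given by $\gamma$. Call the action *odd* if its orbits in the frame bundle do not lift to loops in the spin structure. Let $Y=\partial D(V)$, and let $t$ act on $w\in D^2$ by $e^{-2\pi it}$. The *blow-up* of $X$ is
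$$X'=(X\setminus D(V))\cup_YB,\qquad B=(Y\times D^2)/S^1 .$$
With $S'=\{w=0\}$ we have $X'\setminus S'\cong X\setminus S$.

**Lemma 3.3.** *If the action is effective and odd, then $X'$ is a toroidal spin orbifold. Every point of $S'$ over $x\in S$ has isotropy of order less than $|\Gamma_x|$.*

*Proof.* Over a chart $\tilde S$ of $S$ centered at $x$ we have
$$B=(\tilde S\times S^{k-1}\times D^2)/\hat\Gamma,\qquad\hat\Gamma=(\Gamma_x\times\mathbb R)/\langle(\gamma^{-1},1)\rangle .$$
The characters $(g,t)\mapsto g_je^{2\pi ia_jt}$ and $(g,t)\mapsto e^{-2\pi it}$ define line orbibundles on $B$, with sections $z_j$ and $w$. Off $S'$ the former agree with the old data, up to positive factors in the sections. The last bundle is trivialized there by $w$. So all of them extend to a neighborhood of the singular set of $X'$.

Condition (T1) holds on $\tilde S\times S^{k-1}\times D^2$ and descends. Condition (T2) holds on $\tilde S\times\mathbb C^I\times\mathbb C$, and it descends because the radial and orbit directions are trivial summands.

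At a point over $x$ some $z_j$ with $j\in I$ is non-zero. The isotropy group then lies in the kernel of the $j$-th character, which has order $|a_j||\Gamma_x|<|\Gamma_x|$.

Since the circle action on $Y$ is effective, generic points of $S'$ are regular. Singular strata of an oriented orbifold have even codimension, so those of $X'$ have codimension at least four.

Near a regular point of $S'$ the circle action is the rotation of $D^2\times\mathbb R^{n-2}$. Its orbits in the frame bundle represent the generator of $\pi_1SO(n)$. Oddness therefore says exactly that the spin structure of $X\setminus S$ extends over such points. The remaining subset of the frame bundle has codimension at least four, and double covers extend across it. □

The space $B$ fibers over $S$ with fiber $F_0=(S^{k-1}\times D^2)/\mathbb R$ and structure group $U(1)^I/\langle\gamma\rangle$.

**Lemma 3.4.** *The orbifold $F_0$ has an invariant metric of positive scalar curvature which is a round cylinder near the boundary. Given $c>0$, it extends to a complete invariant metric $h$ on $F=F_0\cup(\partial F_0\times[0,\infty))$ which is a flat cone outside a compact set and satisfies*
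$$c\int_F\mathrm{Scal}_h^-\,u^2\le\frac12\int_F|du|^2,\qquad\int_Fr^{-2}u^2\le C\int_F|du|^2 \tag{5}$$
*for compactly supported $u$. Here $\mathrm{Scal}^-$ is the negative part, and $r>0$ is an invariant function equal to the radius on the cone.*

*Proof.* Give $(S^{k-1}\times\mathbb C)/\mathbb R$ the quotient of the product of the round metric $g_0$ and the flat metric. By O'Neill's formula its sectional curvature is non-negative. Its scalar curvature is positive, since each horizontal space contains a plane tangent to the sphere. With $s=|w|$, and $\zeta$ the generating field on the sphere, the metric is
$$ds^2+g_0-\frac{\zeta^\flat\otimes\zeta^\flat}{|\zeta|^2+4\pi^2s^2}.$$
Cutting off the last term at large $s$ proves the first assertion.

Continue the cylinder as $ds^2+r(s)^2g_0$, starting from $r\equiv1$, and put $r=1$ on $F_0$. The scalar curvature is
$$(k-1)r^{-2}\big[(k-2)(1-r'^2)-2rr''\big].$$
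Let $r$ solve $2rr''=\beta(s)(1-r'^2)$, where $\beta$ increases smoothly from 0 to 1 and then stays constant. The scalar curvature remains positive, $r\to\infty$, and eventually $1-r'^2=b/r$ for a constant $b$. The metric is then $dr^2/(1-b/r)+r^2g_0$.

Cut off $b/r$ on $R\le r\le2R$. Then $\mathrm{Scal}^-$ is supported there and is $O(R^{-3})$. The radial Hardy inequality gives $\int_{r\ge R}r^{-2}u^2\le C\int|du|^2$, with $C$ independent of large $R$. This proves the first inequality in (5) for large $R$. The second follows by also using the Poincaré inequality on $\{r\le2R\}$. □

**Lemma 3.5.** *In the situation of Lemma 3.3 we have $\operatorname{ind}X'=\operatorname{ind}X$. Moreover, for every $c>0$ and every metric $g$ on $X$ there are metrics $g_t$ on $X'$ with*
$$\liminf_{t\to0}\mu_j(L_{g_t})\ge\mu_j(L_g)\qquad\text{for all }j .$$

*Proof.* Kawasaki's index formula [12] is local. Using metrics which are products near $Y$, it gives
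$$\operatorname{ind}X'-\operatorname{ind}X=\operatorname{ind}\big(B\cup_Y-D(V)\big).$$
The last orbifold fibers over $S$. By Lemma 3.4 its fiber has an invariant metric of positive scalar curvature. Shrinking the fibers gives positive scalar curvature on the total space, so its index vanishes.

Fix unitary connections on the $E_i|_S$. Let $g_V$ be the connection metric on $V$ with base metric $g|_S$ and flat fibers. By uniqueness of tubular neighborhoods we may move $g$ by a diffeomorphism so that $g=g_V$ on $TX|_S$. Then $g-g_V=O(r)$.

Rescale $h$ so that it is conical for $r\ge1/2$; the function $r$ is always scaled with the metric. Define $g_t$ to be $g$ for $r\ge2t$, and the connection metric with fiber $t^2h$ for $r\le t$. In between use a cut-off interpolation from $g_V$ to $g$. On the tube, $g_t$ agrees up to a factor $1+O(r)$ with the connection metric with fiber $(F,t^2h)$. Furthermore
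$$\mathrm{Scal}_{g_t}\ge\mathrm{Scal}_{t^2h}-C/r .$$
Indeed, the O'Neill terms are bounded, and the interpolation has bounded first derivatives and second derivatives $O(1/t)$. The inequalities (5) are scale invariant. Integrating them over $S$ gives $\delta>0$ such that, for small $t$,
$$Q_{g_t}(u)\ge\delta\int r^{-2}u^2\qquad\text{if }\operatorname{supp}u\subset\{r\le t^{1/4}\}. \tag{6}$$

Choose logarithmic cut-off functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=0$ for $r\le t^{1/2}$ and $\chi_2=0$ for $r\ge t^{1/4}$. They can be taken with $|d\chi_1|^2+|d\chi_2|^2\le\eta_tr^{-2}$, where $\eta_t=O(|\log t|^{-2})$. For $u_i=\chi_iu$ we have
$$Q_{g_t}(u)=Q_g(u_1)+Q_{g_t}(u_2)-\int\big(|d\chi_1|^2+|d\chi_2|^2\big)(u_1^2+u_2^2).$$
Hardy's inequality on $X$, in codimension $k\ge4$, bounds the integral of $r^{-2}u_1^2$ over the tube by $C(Q_g(u_1)+C\|u_1\|^2)$. Together with (6) this yields
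$$Q_{g_t}(u)\ge(1-C\eta_t)Q_g(u_1)-C^2\eta_t\|u_1\|^2+(\delta-\eta_t)t^{-1/2}\|u_2\|^2 .$$
Impose the $j$ linear conditions that $u_1$ be orthogonal to the first $j$ eigenfunctions of $L_g$. The right side is then at least $(\mu_j(L_g)-o(1))\|u\|^2$, and the min-max principle applies. □

**Remark 3.6.** The argument also covers a connected sum, at isolated singular points, with a connected spin orbifold $Z$ of positive scalar curvature, provided the local models and spin structures match. The Gromov–Lawson construction at a point [9] is equivariant under the isotropy group. It gives round cylindrical boundary components on the complement of small balls in $Z$. This complement takes the place of $F_0$, and one attaches a cone to each boundary component.

*Proof of Theorem 3.2.* Suppose that $X$ is singular. The points with isotropy of maximal order form finitely many compact connected suborbifolds, and $\Gamma_x\subset U(1)^l$ is constant on each. Choose one of them and an element $\gamma\ne1$ of its group. Let $S$ be the component of $\{x:\gamma\in\Gamma_x\}$ containing it, and write $\gamma=\exp(2\pi ia)$ with $a\in[0,1)^l$.

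Oddness can be tested on a frame at a point of $S$. Replacing one non-zero $a_j$ by $a_j-1$ changes the orbit of this frame by the generator of $\pi_1SO(n)$. We can therefore make the action odd with $a\in(-1,1)^l$.

If the action has a kernel of order $d>1$, then in each chart its time $1/d$ map is an element of the local group. So $\exp(2\pi ia/d)\in\Gamma_x$ along $S$, and we may replace $a$ by $a/d$. The new action is effective. It is odd because its $d$-fold iterate is odd.

By Lemma 3.3, the blow-up reduces either the maximal isotropy order or the number of components on which it occurs. By Lemma 3.5, it preserves the index and does not increase $\kappa_c$. After finitely many blow-ups we reach a manifold. □

## 4. UPPER BOUND FOR $\kappa$

**Definition 4.1.** Let $\mathcal R_m$ be the set of $\hat A$-genera of spin $4m$-manifolds which satisfy $\kappa_c\le1$ for all $c>0$.

Clearly $\mathcal R_m=-\mathcal R_m$. Products of manifolds with holonomy $\mathrm{Spin}(7)$ show that $1\in\mathcal R_m$ for even $m$. The following reduction is the argument of [3, Prop. 4.2].

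**Proposition 4.2.** *Let $M$ be a simply connected spin manifold of dimension $4m\ge8$. If $\hat A(M)$ is a sum of $k$ elements of $\mathcal R_m$, then $\kappa_c(M)\le k$ for all $c>0$.*

*Proof.* Let $M'$ be the corresponding disjoint union. The $\alpha$-genus of $M-M'$ vanishes. By Stolz [14], $M$ is therefore spin bordant to $M'+M''$, where $M''$ has positive scalar curvature. By [9, proof of Thm. B], $M$ arises from $M'+M''$ by surgeries of codimension at least three. For every $c>0$, such surgeries can be performed with an arbitrarily small change in any finite number of eigenvalues [3, Thm. 3.1]. □

**Lemma 4.3.** *Let $T=\prod_j\mathbb C^{d_j}/\Lambda_j$ be a flat torus of real dimension $4m$. Let $\Gamma\subset\mathrm{Spin}(4m)$ be a finite group acting on $T$ by diagonal unitary matrices. Suppose that every $\gamma\ne1$ has a fixed space of real codimension at least four, and acts on each $\mathbb C^{d_j}$ either trivially or without the eigenvalue 1. Then $\operatorname{ind}\Gamma\in\mathcal R_m$.*

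*Proof.* The orbifold $T/\Gamma$ is connected and flat, so $\kappa_c\le1$. Its harmonic spinors are the constant $\Gamma$-invariant ones, so its index is $\operatorname{ind}\Gamma$.

On the $j$-th factor the image of $\Gamma$ acts freely outside a finite set. Choose an equivariant map from this factor to $\mathbb C^{d_j}$ which equals $y\mapsto y-y_0$ near each point $y_0$ of that set. By general position on the free part, we may take it transverse to all coordinate subspaces. The components of these maps satisfy (T1) and (T2). Now apply Theorem 3.2. □

The chirality element $\omega$ acts on the torus by $-1$, and $\operatorname{ind}\{1,\omega\}=N$. This higher-dimensional Kummer construction gives
$$N=2^{2m-1}\in\mathcal R_m. \tag{7}$$
It remains to represent remainders modulo $N$ by few terms. We begin with integers having few significant digits.

**Lemma 4.4.** *Let $0\le j<m$ and $1\le a\le2^{(m-j-1)/4}$ be integers. Then $4^ja\in\mathcal R_m$ if $j\ge1$, and $2a\in\mathcal R_m$ if $j=0$.*

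*Proof.* We construct a homogeneous linear system over $\mathbb F_3$ with a distinguished variable $y_0$. Its $\{0,1\}$-valued solutions are to be the zero solution and exactly $a$ solutions with $y_0=1$.

For $a=1$ one variable suffices. To double $a$, add two variables with $y'+y''=y_0$. To increase $a$ by one, add two variables with $y_0'=y_0+y'$ and distinguish $y_0'$. Thus $1+4\log a$ variables suffice. By adding variables constrained to vanish, we arrange to have exactly $u=m-j$ of them.

Let $D\subset\mathbb F_3^u$ be spanned by the vectors $y+(1,\dots,1)$, where $y$ runs through all $\mathbb F_3$-valued solutions with $y_0=1$. Then $D$ contains exactly $2a$ vectors of $\{\pm1\}^u$. Let $\Gamma\subset\mathbb F_3^{2u}$ be the annihilator of $\{(s,s):s\in D\}$. No element of $\Gamma$ has exactly one non-zero coordinate.

Let $\Gamma$ act by cube roots of unity on $(\mathbb C/\mathbb Z[e^{2\pi i/3}])^{2u}$. Having odd order, it lifts uniquely to the spin group. The weight lines of $\Sigma$ are indexed by $s\in\{\pm1\}^{2u}$ and have chirality $\prod s_i$. Such a line is fixed exactly when $s\in\Gamma^\perp$. Hence $\operatorname{ind}\Gamma=2a$. For $j\ge1$ take the product with $T^{4j}/\{1,\omega\}$, which multiplies the index by $2^{2j-1}$. Lemma 4.3 applies in both cases. □

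The next lemma is the source of the iterated logarithm. It allows a single orbifold to prescribe almost exponentially many digits. Write $\mathcal N_m=\mathcal R_m/N$.

**Lemma 4.5.** *There is an absolute constant $C_2$ with the following property. Let $p$ be an odd prime, let $S\ge1$ be an integer, and put $t=C_2p^4S\,2^{S/(p-1)}$. If $m\ge t+p^22^S$, then there is $y\in[0,(3/4)^S]$ such that*
$$y+[0,2^{-t}]\subset\mathcal N_m+[0,2^{-2^S}].$$

*Proof.* Put $q=2^{1-p}$ and $\zeta=e^{2\pi i/p}$. Let $\mathbb F_p$ act on $\mathbb C^{p-1}$ by the powers of $\operatorname{diag}(\zeta,\dots,\zeta^{p-1})$. This is the complexified reduced regular representation, so it preserves a lattice. Call the quotient torus $T_p$. We have $\prod_j(1+\zeta^j)=1$ and $\prod_j(1-\zeta^j)=p$. Hence every non-trivial element has trace 1 and supertrace $p$ on spinors. The identity has trace $q^{-1}$ and supertrace 0.

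Let $W$ be a finite $\mathbb F_p$-vector space. Let $\lambda_1,\dots,\lambda_u$ be linear forms spanning $W^*$, and let $\ell_1,\dots,\ell_v$ be further linear forms. Suppose that $j=m-(p-1)(u+v)/2\ge1$. Through these forms $W$ acts on
$$T_p^u\times\big(T_p^v\times T^{4j}\big),$$
trivially on the last factor. Adjoin the chirality element of the bracketed factor to obtain a group $\Gamma$ of order $2|W|$, to which Lemma 4.3 applies. Elements of $W$ have supertrace zero. On the other coset, the supertrace of the bracketed factor becomes a trace. Therefore
$$\frac{\operatorname{ind}\Gamma}N=\frac{(pq)^u}{|W|}\sum_{w:\ \lambda_i(w)\ne0\ \forall i}q^{|w|},\qquad|w|=\#\{i:\ell_i(w)\ne0\}. \tag{8}$$

We now choose $W$ and the $\lambda_i$. Consider the pairs $\tau=(s,e)$ with $0\le s<S$ and $0\le e\le p-2$. For each $\tau$, divide the $s$ binary places of an integer $x\in[0,2^s)$ into $p-1$ blocks, possibly empty, of length at most $\lceil S/(p-1)\rceil$. Add $e$ auxiliary blocks of one binary place each. Introduce variables $z$, $z_\tau$ and $z_{\tau,B,b}$, where $B$ is a block of $\tau$ and $b$ is a possible value of that block. Let $W$ be the solution space of
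$$\sum_\tau z_\tau=z,\qquad\sum_bz_{\tau,B,b}=z_\tau\quad\text{for all }\tau,B .$$
Order the terms of each sum. As the $\lambda_i$ take $z$ and all forms $\phi-az$, where $2\le a\le p-1$ and $\phi$ is a variable or a partial sum. These span $W^*$. For suitable $C_2$ we have $S\le u\le t/(p-1)$.

The $\lambda_i$ are all non-zero exactly when $z\ne0$ and every $\phi/z$ lies in $\{0,1\}$. Since $p\geq3$, each sum then has at most one non-zero term. Up to the $p-1$ scalar multiples, the vectors occurring in (8) therefore correspond to a choice of $\tau=(s,e)$, of $x\in[0,2^s)$, and of $e$ auxiliary digits.

Next choose arbitrary bits $\epsilon_{\tau,x'}\in\{0,1\}$ for $0\le x'<2^s$. For each $\tau$ include the following forms among the $\ell_i$.

- For $0\le i<s$, take $2^i$ copies of the $i$-th binary digit of $x$. This digit is a sum of variables $z_{\tau,B,b}$.
- For each $x'$ with $\epsilon_{\tau,x'}=0$, take one copy of $z_\tau$.
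- For each $x'$ with $\epsilon_{\tau,x'}=1$, take $\sum_B(z_\tau-z_{\tau,B,x'_B})$. The sum runs over the $p-1$ non-auxiliary blocks, and $x'_B$ is the value of $x'$ in block $B$.

All these forms vanish if a different $\tau$ is chosen. If $\tau$ is chosen and $z=1$, the last form counts the blocks in which $x$ and $x'$ differ. It thus vanishes modulo $p$ exactly when $x=x'$. Consequently
$$|w|=x+2^s-\epsilon_{\tau,x}.$$
Also $v\le(p-1)2^{S+1}$, so the assumption on $m$ ensures $j\ge1$.

Now (8) takes the form
$$y+\Lambda\sum_{s,x}q^{2^s+x}\sum_{e=0}^{p-2}2^e\epsilon_{(s,e),x},\qquad\Lambda=(p-1)(q^{-1}-1)\frac{(pq)^u}{|W|},$$
where $y$ does not depend on the bits. The exponent $2^s+x$ runs once through $1,\dots,2^S-1$. The inner sum is an arbitrary digit in base $q^{-1}$. Hence $\mathcal N_m$ contains $y+\Lambda\vartheta$ for every multiple $\vartheta$ of $q^{2^S-1}$ in $[0,1)$.

Since $|W|\le p^u$, we have $\Lambda\ge q^u\ge2^{-t}$. All values of (8) lie in $[0,(pq)^u]\subset[0,(3/4)^S]$. This bounds $y$ and gives $\Lambda\le1$. The spacing of the values is therefore at most $q^{2^S-1}\le2^{-2^S}$. □

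**Theorem 4.6.** *There is an absolute constant $C$ such that every simply connected spin manifold of dimension $4m\ge8$ satisfies*
$$|\hat A(M)|/N\le\kappa_c(M)\le|\hat A(M)|/N+\log^*m+C$$
*for all $c\ge c_n$. Equality holds on the left if and only if $N$ divides $\hat A(M)$.*

*Proof.* The left inequality follows from [3, Thm. 2.4] and monotonicity in $c$. The assertion on equality follows from (7) and Proposition 4.2. For bounded $m$ the right inequality follows from $N,2\in\mathcal R_m$, together with $1\in\mathcal R_m$ for even $m$. So let $m$ be large.

Fix an absolute integer $\bar S\geq 3$ such that
$$\lceil6\log S\rceil<S\qquad\text{and}\qquad32C_2S^5\le S^6\qquad\text{for }S\ge\bar S .$$
Put $S_1=\lceil\frac23\log m\rceil$ and $S_{i+1}=\lceil6\log S_i\rceil$. Let $J$ be the first index with $S_{J+1}<\bar S$. By induction, $S_i$ is at most 12 times the $i$-fold logarithm of $m$, as long as the latter exceeds an absolute constant. Hence $J\le\log^*m+O(1)$.

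For $1\le i\le J$ apply Lemma 4.5 with $S=S_i$ and a prime $p\in(S_i,2S_i]$. Then $t\le S_i^6\le2^{S_{i+1}}$, and the condition on $m$ holds. Apply the lemma once more with $p=3$ and the largest $S=S_0$ satisfying $18\cdot2^{S_0}\le m$. Here $t=O(\sqrt m\log m)$, which is at most $2^{S_1}$ and at most $m/2$. With $\delta_i=2^{-2^{S_i}}$ we obtain numbers $y_i\ge0$ such that
$$y_i+[0,\delta_{i+1}]\subset\mathcal N_m+[0,\delta_i]\quad(0\le i\le J),\qquad\sum_iy_i\le4. \tag{9}$$

Write $|\hat A(M)|/N=K+x+\sum_iy_i$ with $K\in\mathbb Z$ and $x\in[0,1)$. By (7), $K$ is a sum of at most $|\hat A(M)|/N+4$ elements of $\mathcal N_m$.

The number $\delta_{J+1}$ is bounded below by an absolute positive constant. By Lemma 4.4 we have $2^{1-2d}\in\mathcal N_m$ for $1\le d<m$. So subtracting boundedly many elements of $\mathcal N_m$ moves $x$ into $[0,\delta_{J+1}]$. Now use (9) for $i=J,\dots,0$. This costs $J+1$ terms and leaves a remainder $A/N\in[0,\delta_0]$.

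The number $A$ is an admissible integer, being a difference of such integers. Since $2^{S_0}>m/36$, we have $A\le4^{m-m/72}$. Put $h=\lfloor m/600\rfloor$ and expand
$$A=A_0+\sum_{i\ge0}a_i4^{1+ih},\qquad0\le A_0\le3,\quad0\le a_i<4^h .$$
Only boundedly many $a_i$ are non-zero. For these, $j=1+ih\le m-m/72$, and hence $a_i\le2^{m/300}\le2^{(m-j-1)/4}$. Lemma 4.4 gives $a_i4^j\in\mathcal R_m$. Finally, $A_0$ is admissible and is a sum of at most two elements of $\mathcal R_m$. Proposition 4.2 completes the proof. □

## 5. MISCELLANEA

### 5.1. Dimension eight.

Here $N=8$, and the indices can be listed.

**Theorem 5.1.** *Let $M$ be a simply connected spin 8-manifold and put $k=\lceil|\hat A(M)|/8\rceil$. If $|\hat A(M)|\not\equiv7\bmod8$, then $\kappa_c(M)=k$ for all $c\ge c_8$. Otherwise $\kappa_c(M)=k+1$ for $c>c_8$, and $\kappa(M)\in\{k,k+1\}$.*

*Proof.* By Lemma 2.2, $8k-1$ is not a sum of $k$ indices of subgroups. In view of (1), Theorem 2.1 and Proposition 4.2, it suffices to show that $1,\dots,6,8\in\mathcal R_2$. The values $1,\dots,4$ occur for Ricci flat manifolds [3, §4], and 8 is given by (7). The scalar action of $\mathbb Z_3$ on $(\mathbb C/\mathbb Z[e^{2\pi i/3}])^4$ has index $\binom42=6$.

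To obtain 5, let the quaternion group $Q_8\subset SU(2)$ act by left multiplication on $(\mathbb H/\mathbb Z^4)^2$, with quotient $X$. If $V$ is the standard representation of $SU(2)$, then
$$\Sigma^+=5\,\mathbb C\oplus S^2V,\qquad\Sigma^-=4V .$$
Hence $\operatorname{ind}X=5$. The singular points of $X$ are isolated. Four have isotropy $Q_8$, and the others have cyclic isotropy.

Let $Z=\mathrm{Gr}_2(V\oplus V_0)/Q_8$, where $V_0=\mathbb C^2$ is the trivial representation. This orbifold has positive scalar curvature. It is spin, because the Grassmannian is spin and the $SU(2)$-action lifts. The fixed set of $-1$ in the Grassmannian consists of the two points $V,V_0$ and of $\mathbb P(V)\times\mathbb P(V_0)$. At both isolated points the complex tangent representation is $2V$, as it is at the four special points of $X$. The spin lifts agree as well, since they all come from $SU(2)$.

Near $\mathbb P(V)\times\mathbb P(V_0)$ the conditions of Definition 3.1 hold. Indeed, the normal space at $(\ell,\ell_0)$ splits as
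$$\operatorname{Hom}(\ell,V_0/\ell_0)\oplus\operatorname{Hom}(\ell_0,V/\ell).$$
This gives two line bundles with tautological sections on a tube. A third is pulled back from the divisor of the six points of $\mathbb P(V)$ with isotropy $\mathbb Z_4$.

Attach two copies of $-Z$ to $X$ at the four points with isotropy $Q_8$. The result is toroidal. By Remark 3.6 it has index 5 and $\kappa_c\le1$. Theorem 3.2 gives $5\in\mathcal R_2$. □

### 5.2. Non-positive eigenvalues.

In this subsection $c=c_n$. It is known from homogenization theory that many small handles can add a non-local term to the Laplacian; see [5], and [2] for related recent results. For the Conformal Laplacian we use handles to subtract an arbitrary positive kernel.

**Theorem 5.2.** *If $M$ is connected and $n\ge4$, then $\kappa'(M)=0$ if $M$ admits positive scalar curvature, and $\kappa'(M)=1$ otherwise.*

*Proof.* We have to find a metric with $\mu_1>0$. By [3, Thm. 3.1] it suffices to do so on a connected sum of $M$ with copies of $S^1\times S^{n-1}$, since these summands are removed by surgeries of codimension $n-1\ge3$.

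Fix a metric $g$ on $M$. Let $P(x,y)$ be the kernel of the projection onto the non-positive eigenspaces of $L_g$. Take $\Lambda>|\mu_0|$ and a constant $C$ such that $K=C-\Lambda P>0$. There is $\delta>0$ with
$$Q_g(u)-\iint K(x,y)u(x)u(y)\ge\delta\|u\|^2_{H^1}\qquad\text{if }\int u\,dV_g=0. \tag{10}$$

For $J\to\infty$ choose finitely many pairs $(x_a,y_a)$ such that
$$J^{-1}\sum_a\delta_{(x_a,y_a)}\longrightarrow K\,dV\,dV$$
weakly. We also require the balls of radius $3d$ about all these points to be disjoint, where $d=bJ^{-1/n}$ and $b>0$ is fixed. To achieve this, triangulate $M$ by simplices $T_i$ and put $\lfloor J\iint_{T_i\times T_j}K\rfloor$ pairs in $T_i\times T_j$. Each $T_i$ must hold $O(J\operatorname{vol}T_i)$ points. For large $J$ this is possible with $b$ independent of the triangulation. Then refine the triangulation slowly.

Flatten $g$ in normal coordinates on the balls of radius $2d$, leaving it unchanged outside those of radius $3d$. The resulting metrics $g_J$ tend to $g$ in $C^1$. By the proof of [3, Lemma 3.4],
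$$|Q_{g_J}(u)-Q_g(u)|\le o(1)\|u\|^2_{H^1}.$$
Change $g_J$ conformally to $r^{-2}g_J$ on the punctured balls of radius $2d$, where $r$ is the distance to the center. The punctured balls of radius $d$ become half-infinite round cylinders. Replace each pair of these by one cylinder $S^{n-1}\times[0,\ell]$, respecting orientations. With $\nu_j=j+\frac{n-2}2$, choose $\ell$ so that
$$\sinh(\nu_0\ell)=2\nu_0\operatorname{vol}(S^{n-1})\,d^{n-2}J .$$
This quantity tends to infinity. Let $Q'$ be the quadratic form of the Conformal Laplacian on the resulting closed manifold.

Given a function $v$ on this manifold, remove the finite cylinders and extend $v$ over the half-infinite ones by decaying solutions of $Lv=0$. By conformal covariance the extension corresponds to a function $u\in H^1(M)$. This function is harmonic in the balls of radius $d$, and the energy of the extension is $Q_{g_J}(u)$.

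Expand the boundary values of $v$ on a cylinder in orthonormal spherical harmonics. On a harmonic of degree $j$ the operator is $-\partial_s^2+\nu_j^2$. If $\alpha,\beta$ are the coefficients at the two ends, the two decaying extensions have total energy $\nu_j(\alpha^2+\beta^2)$. The energy on the finite cylinder is at least
$$\nu_j\frac{(\alpha^2+\beta^2)\cosh(\nu_j\ell)-2\alpha\beta}{\sinh(\nu_j\ell)}\ge\nu_j(\alpha^2+\beta^2)-\frac{2\nu_j\alpha\beta}{\sinh(\nu_j\ell)} .$$
For $j=0$ the last fraction equals $J^{-1}u(x_a)u(y_a)$. For $j\ge1$ its modulus is at most $n/\sinh(\nu_0\ell)$ times $j(\alpha^2+\beta^2)$. The latter is the Dirichlet energy of the corresponding component of $u$ in the two balls. Summing, we obtain
$$Q'(v)\ge Q_g(u)-J^{-1}\sum_au(x_a)u(y_a)-o(1)\|u\|^2_{H^1}.$$

By harmonicity we may replace the point values by means over the balls. The resulting bilinear forms are uniformly bounded on $L^2(M)$, because the balls are disjoint and $Jd^n$ is constant. On continuous functions they converge to the form with kernel $K$. By Rellich's theorem the convergence is uniform on the unit ball of $H^1(M)$.

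For large $J$, (10) now shows that $Q'(v)>0$ if $\int u\,dV_g=0$ and $u\ne0$. If $u=0$ and $v\ne0$, then $v$ is supported in the cylinders, and again $Q'(v)>0$. Thus $Q'$ is positive definite on a hyperplane, and $\mu_1>0$. □

Combined with [10, Thm. 1.1], this shows that on a connected manifold of dimension at least four every positive integer occurs as the number of negative eigenvalues of a Conformal Laplacian. That this number is unbounded was known from [4] and [7], and that the kernel is generically trivial from [8].

### 5.3. The critical coefficient.

At $c=c_n$ the constant $\theta$ in (2) vanishes. The groups $G_i$ in the proof of Theorem 2.1 still exist, but the estimate for $A^*$ is lost, and with it the identification of $\sum_i\operatorname{ind}G_i$ with $\hat A(M)$. The first undecided case is the following.

**Question 5.3.** *Is $\kappa(M)$ equal to 1 or to 2 for a simply connected spin 8-manifold with $\hat A(M)=7$?*
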